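\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Kinetic Bohm Criterion without Monotonicity:\\
Existence and Uniqueness of Plasma Sheaths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary Vlasov--Poisson system on a half-line, which describes the sheath between a plasma and a wall. Suzuki and Takayama analyzed its solvability among strictly monotone potentials. We remove this restriction, so that ions may be trapped by the potential. We find necessary and sufficient conditions for existence, and for uniqueness, for all integrable data, all wall voltages and all reflection rates. If the wall is attractive, emits no ions and absorbs a positive fraction of them, then the kinetic Bohm criterion is necessary for the existence of any weak solution. For Boltzmann electrons and compatible data it is also sufficient at every attractive voltage, and the solution is unique. Finally, for a completely absorbing wall we determine the exact order of the error in the delta mass limit, without smallness of the voltage and including the sonic case.
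\end{abstract}

\begin{description}
\item[{\it Keywords:}] Vlasov--Poisson system, Bohm criterion, Trapped ions, Delta mass limit.
\item[{\it 2020 Mathematics Subject Classification:}] 35Q83, 35A01, 35A02, 76X05.
\end{description}

\section{Introduction}

A wall in contact with a plasma is screened by a thin charged layer, the \emph{sheath}. Working with the Euler--Poisson system for cold ions, Bohm \cite{Bo} found that a stationary sheath requires the ions to arrive at least at the ion acoustic speed. For the mathematical theory of this hydrodynamic criterion, see \cite{AMR,Su}. The kinetic criterion is due to Boyd--Thompson \cite{BT}, and Riemann \cite{Ri} derived it from the Vlasov--Poisson system; a recent physical discussion is \cite{GB}. Our aim is to decide when a kinetic sheath exists, and when it is unique, without assuming anything about its shape.

In dimensionless variables the problem reads
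\begin{subequations}\label{VP}
\begin{gather}
\xi_1\D_xf+\phi'\,\D_{\xi_1}f=0,\quad x>0,\ \xi=(\xi_1,\xi')\in\R^3,\label{vla}\\
\phi''=\int_{\R^3}f\,d\xi-n_e(\phi),\quad x>0,\label{poi}\\
f(0,\xi)=f_b(\xi)+\alpha f(0,-\xi_1,\xi')\ \ (\xi_1>0),\qquad \phi(0)=\phi_b,\label{bc}\\
\lim_{x\to\infty}f(x,\cdot)=f_\infty,\qquad\lim_{x\to\infty}\phi(x)=0.\label{far}
\end{gather}
\end{subequations}
Here $f$ is the ion distribution and $-\phi$ is the electrostatic potential. The electron density $n_e\in C^2(\R)$ satisfies $n_e(0)=1$ and $n_e'(0)=-1$; the main example is the Boltzmann relation $n_e(\phi)=e^{-\phi}$. The wall reflects a fraction $\alpha\in[0,1]$ of the ions and emits the distribution $f_b$. It is called \emph{attractive} if $\phi_b>0$. Throughout the paper,
\[
0\le f_b\in L^1(\R^3_+),\qquad 0\le f_\infty\in L^1(\R^3),\qquad\int_{\R^3}f_\infty\,d\xi=1 .
\]
Without the last condition $\phi''$ would have a nonzero limit, and there could be no solution. The kinetic Bohm criterion is
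\begin{equation}\label{Bohm}
K:=\int_{\R^3}\xi_1^{-2}f_\infty(\xi)\,d\xi\le1 .
\end{equation}

The rigorous theory of \eqref{VP} is due to Suzuki--Takayama \cite{ST}, whose definition of a solution requires $\phi'<0$ or $\phi'>0$. For $f_b=\alpha=0$ and $\phi_b>0$, they proved that \eqref{Bohm} is necessary in this class, and that a unique solution exists when $\phi_b$ lies below a threshold defined through the Sagdeev potential. They treated other walls under additional integrability assumptions on the data and a $C^2$ assumption on the Sagdeev potential. They also proved that, as $f_\infty$ concentrates at a supersonic velocity, the solution converges to the Euler--Poisson sheath, provided that $\phi_b$ is small. This is the \emph{delta mass limit}.

Monotonicity is a real restriction. A local maximum of $\phi$ traps ions, and their distribution is not determined by the data. Since the work of Bernstein--Greene--Kruskal \cite{BGK}, such ions have been known to support a great variety of potentials. It is therefore not evident that either the Bohm criterion or uniqueness survives when monotonicity is dropped. We prove the following.
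\begin{itemize}
\item If $f_b=0$, $\alpha<1$ and $\phi_b>0$, the criterion \eqref{Bohm} is necessary for every weak solution. Uniqueness may fail, and we determine exactly when (Theorem \ref{T1}).
\item For these walls we find the optimal class of electron densities for which \eqref{Bohm} is also sufficient at every voltage. It contains the Boltzmann relation, and in this class the solution is unique (Theorem \ref{T2}).
\item The error in the delta mass limit is bounded above and below by one explicit functional of $f_\infty$, for all $\phi_b>0$ and all sonic or supersonic velocities (Theorem \ref{T3}).
\item For arbitrary $(f_b,\alpha,\phi_b,f_\infty)$ we characterize existence and uniqueness, with no further hypothesis (Theorems \ref{T4} and \ref{T5}).
\end{itemize}
The main observation is that no ion is trapped at a point where $\phi$ attains its running minimum, counted either from the wall or from infinity. At such points the conservation of momentum reduces to the first integral of the monotone theory. Since the running minima pass through all intermediate values, this controls an arbitrary potential.

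We now mention the closest related work. The reduction of monotone solutions to a first-order equation comes from \cite{Su,ST}, and the construction of trapped ions by Abel inversion comes from \cite{BGK}. On the whole line, Suzuki--Takayama--Zhang \cite{STZ2} characterized the existence and uniqueness of solitary waves, shock waves and wave trains of a two-species plasma, with trapped ions taken into account. On a bounded interval, Badsi \cite[Theorem 2.2]{Ba}, building on Badsi--Campos Pinto--Despr\'es \cite{BCD}, obtained a monotone sheath at any attractive voltage from the strict Bohm criterion, for a class of densities containing the Boltzmann relation. The existence part of Theorem \ref{T2} is a counterpart of that result, and we claim no novelty for the convexity argument in its proof. For time-dependent problems, which we do not consider, see \cite{STZ1,Ba,BG}.

Section \ref{S2} states the results. Section \ref{S3} describes the structure of arbitrary solutions and the pieces from which solutions are built. Section \ref{S4} deals with the non-emitting attractive boundary, and Section \ref{S5} with general boundaries.

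\medskip
\noindent{\bf Notation.}
We write $\R^3_+=\{\xi_1>0\}$, and $\chi$ is the indicator function of $(0,\infty)$. Identities between distribution functions hold almost everywhere. For a continuous function $U$ we set
\[
T[U](a,b):=\int_a^b\frac{ds}{\sqrt{2\max\{U(s),0\}}}\in[0,\infty].
\]
If this is finite and $a<b$, then $U\ge0$ on $[a,b]$. A zero of $U$ is \emph{degenerate} if $U'$ also vanishes there, with one-sided derivatives at endpoints. We often use that $T[U]$ converges at a nondegenerate zero of $U\geq0$, and diverges at a degenerate zero near which $U$ is $C^2$.

\section{Main Results}\label{S2}

\begin{defn}\label{def}
A pair $(f,\phi)$ is a solution of \eqref{VP} if $0\le f\in C([0,\infty);L^1(\R^3))$ and $\phi\in C^2([0,\infty))$, the equation \eqref{vla} holds in the sense of distributions, and \eqref{poi}--\eqref{far} hold, with $f(x)\to f_\infty$ in $L^1(\R^3)$.
\end{defn}

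Since $f$ is continuous in $L^1$, Green's formula shows that \eqref{vla} and the first condition of \eqref{bc} are together equivalent to the weak form used in \cite{ST}. Thus Definition \ref{def} is \cite[Definition 2.1]{ST} with the monotonicity deleted. For $s\in\R$ we put
\begin{equation}\label{V}
\rho_i(s):=\int_{\R^3}f_\infty(\xi)\frac{|\xi_1|\,\chi(\xi_1^2+2s)}{\sqrt{\xi_1^2+2s}}\,d\xi,\qquad V(s):=\int_0^s(\rho_i-n_e)\,d\tau .
\end{equation}
The function $\rho_i$ may be infinite at some $s<0$, but it is locally integrable by Tonelli's theorem.

\subsection{The Non-Emitting and Attractive Boundary}

Let $\phi_*:=\sup\{a\ge0\,;\,V>0\text{ on }(0,a)\}\in[0,\infty]$. This is the threshold of \cite{ST}.

\begin{thm}\label{T1}
Let $f_b=0$, $0\le\alpha<1$ and $\phi_b>0$.
\begin{enumerate}[(i)]
\item If \eqref{VP} has a solution, then $\phi>0$, the Bohm criterion \eqref{Bohm} holds, and
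\begin{equation}\label{comp}
f_\infty(\xi)=\alpha f_\infty(-\xi_1,\xi'),\quad\xi_1>0 .
\end{equation}
\item Assume \eqref{comp}. A solution exists if and only if either $\phi_b<\phi_*$, or $\phi_b=\phi_*$ and $V'(\phi_*)<0$. In this case one solution $(\bar f,\bar\phi)$ is given by
\begin{equation}\label{mono}
\begin{gathered}
T[V](\bar\phi(x),\phi_b)=x,\\
\bar f(x,\xi)=f_\infty\Big(\operatorname{sgn}(\xi_1)\sqrt{\xi_1^2-2\bar\phi(x)},\xi'\Big)\chi(\xi_1^2-2\bar\phi(x)).
\end{gathered}
\end{equation}
For any solution $(f,\phi)$ there is $x_0\ge0$ such that $\phi\ge\phi_b$ on $[0,x_0]$ and $(f,\phi)(x_0+\cdot)=(\bar f,\bar\phi)$.
\item Assume \eqref{comp}. If $\phi_b<\phi_*$ and $V$ is negative somewhere in $(0,\infty)$, there are uncountably many solutions. In every other solvable case, $(\bar f,\bar\phi)$ is the only solution.
\end{enumerate}
\end{thm}

The endpoint $\phi_b=\phi_*$ is absent from \cite{ST} because there $\bar\phi'(0)=0$. For the usual electron densities, the threshold and the nonuniqueness both disappear.

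\begin{thm}\label{T2}
Let $f_b=0$ and $0\le\alpha<1$. Suppose that
\begin{equation}\label{ne}
\int_0^sn_e(\tau)\,d\tau\le\sqrt{1+2s}-1\quad\text{for all }s>0,
\end{equation}
which is true for $n_e(\phi)=e^{-\phi}$. Then, for every $\phi_b>0$, the problem \eqref{VP} has a solution if and only if \eqref{Bohm} and \eqref{comp} hold. The solution is unique, and its potential is strictly decreasing.

If \eqref{ne} fails, there is an $f_\infty$ with \eqref{comp} and $K<1$ for which \eqref{VP} has no solution for large $\phi_b$, and uncountably many solutions for small $\phi_b>0$.
\end{thm}

We turn to the delta mass limit. Let $n_e(\phi)=e^{-\phi}$, $u_\infty\ge1$ and $\phi_b>0$. The monotone solution of the Euler--Poisson system
\[
(\rho_Eu_E)'=0,\qquad u_Eu_E'=\phi_E',\qquad\phi_E''=\rho_E-e^{-\phi_E}
\]
with $\phi_E(0)=\phi_b$ and end state $(\rho_E,u_E,\phi_E)=(1,-u_\infty,0)$ is given by (see \cite{Su})
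\begin{equation}\label{EP}
\begin{gathered}
\rho_E=\frac{u_\infty}{\sqrt{u_\infty^2+2\phi_E}},\qquad\rho_Eu_E=-u_\infty,\qquad\phi_E'=-\sqrt{2V_E(\phi_E)},\\
V_E(s):=u_\infty\sqrt{u_\infty^2+2s}-u_\infty^2-1+e^{-s}.
\end{gathered}
\end{equation}
For $f_\infty$ with $\xi_1f_\infty\in L^1$ we define
\[
D(f_\infty):=\left|\int_{\R^3}(\xi_1+u_\infty)f_\infty\,d\xi\right|+\int_{\R^3}\frac{(\xi_1+u_\infty)^2}{1+|\xi_1+u_\infty|}f_\infty\,d\xi .
\]

\begin{thm}\label{T3}
Let $f_b=\alpha=0$, $n_e(\phi)=e^{-\phi}$, $u_\infty\ge1$ and $\phi_b>0$. There is a constant $C$, depending only on $u_\infty$ and $\phi_b$, with the following property. For every $f_\infty$ satisfying \eqref{Bohm}, \eqref{comp} and $\xi_1f_\infty\in L^1$, the solution of \eqref{VP} and its moments $\rho=\int f\,d\xi$ and $j=\int\xi_1f\,d\xi$ satisfy
\[
C^{-1}D(f_\infty)\le\|\rho-\rho_E\|_{L^\infty}+\|j-\rho_Eu_E\|_{L^\infty}+\|\phi-\phi_E\|_{L^\infty}\le C\,D(f_\infty).
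\]
\end{thm}

In \cite[Theorem 2.4]{ST} one has $f_\infty=\ve^{-3}\varphi((\xi+(u_\infty,0,0))/\ve)$ with a compactly supported probability density $\varphi$, and the bound $O(\ve)$ is proved for $u_\infty>1$ and small $\phi_b$. For this family, $D(f_\infty)$ is comparable to $|\mu|\ve+\ve^2$, where $\mu=\int\xi_1\varphi\,d\xi$. Hence, at every voltage, the error has exact order $\ve$ if $\mu\ne0$ and exact order $\ve^2$ if $\mu=0$. For $u_\infty=1$ and small $\ve$, the criterion \eqref{Bohm} holds exactly when $\mu<0$, and the order is then $\ve$. We do not study this limit for other boundaries.

\subsection{General Boundaries}

Now $f_b$, $\alpha\in[0,1]$ and $\phi_b\in\R$ are arbitrary. We classify solutions by the number $m=\inf\phi$. For $m\le\min\{0,\phi_b\}$ and $s\ge m$, let
\begin{align*}
\rho^p_m(s)&:=\int_{\R^3}f_\infty(\xi)\frac{|\xi_1|\,\chi(\xi_1^2+2m)}{\sqrt{\xi_1^2+2s}}\,d\xi,\\
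\rho^b_m(s)&:=\frac2{1-\alpha}\int_{\R^3_+\cap\{2(\phi_b-s)<\xi_1^2<2(\phi_b-m)\}}\frac{\xi_1f_b(\xi)}{\sqrt{\xi_1^2+2(s-\phi_b)}}\,d\xi,\\
W_m(s)&:=V(m)+\int_m^s(\rho_m^p-n_e)\,d\tau,\qquad V_m(s):=W_m(s)+\int_m^s\rho^b_m\,d\tau .
\end{align*}
Here $\rho_m^p$ is the density of the ions that pass the minimum of $\phi$, and $\rho_m^b$ is that of the emitted ions that return to the wall. The functions $\rho^b_m$ and $V_m$ are defined only for $\alpha<1$.

\begin{defn}\label{adm}
A number $m\le\min\{0,\phi_b\}$ is admissible if the following hold.
\begin{enumerate}
\item[(A1)] $f_\infty(\xi)=f_b(\sqrt{\xi_1^2+2\phi_b},\xi')+\alpha f_\infty(-\xi_1,\xi')$ for $\xi_1>\sqrt{2|m|}$, and $f_\infty(\xi)=f_\infty(-\xi_1,\xi')$ for $|\xi_1|<\sqrt{2|m|}$.
\item[(A2)] $\rho_i$ is finite and continuous on $[m,0]$, and $T[V](m,s)<\infty$ for $m<s<0$. If $m<\phi_b$, then $V(m)=0$.
\item[(A3)] For $\alpha<1$: $\rho_m^b$ is finite and continuous on $[m,\phi_b]$, and $T[V_m](s,\phi_b)<\infty$ for $m<s<\phi_b$, and also for $s=m$ if $m<0$.

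For $\alpha=1$: $f_b(\xi)=0$ whenever $\xi_1^2<2(\phi_b-m)$.
\end{enumerate}
\end{defn}

\begin{thm}[Existence]\label{T4}
The problem \eqref{VP} has a solution with $\inf\phi=m$ if and only if $m$ is admissible. In particular, it is solvable if and only if there is an admissible number.
\end{thm}

\begin{thm}[Uniqueness]\label{T5}
The problem \eqref{VP} has exactly one solution if and only if there is exactly one admissible $m$, and it satisfies the following.
\begin{enumerate}
\item[(U0)] $\alpha<1$ or $m=\phi_b$.
\item[(U1)] $V_m$ has no degenerate zero in $(m,\phi_b]$, and $V$ has none in $[m,0)$.
\item[(U2)] If $m<\phi_b$ and $V_m(\phi_b)>0$, then $V_m\ge0$ on $(\phi_b,\infty)$.
\item[(U3)] If $m<0$ and $V(m)=0$, then $W_m\ge0$ on $(m,\infty)$.
\item[(U4)] If $T[V_m](m,\phi_b)+T[V](m,0)<\infty$, then $V\ge0$ on $(0,\infty)$.
\end{enumerate}
(For $m=\phi_b$, the conditions on $V_m$ are void and $T[V_m](m,\phi_b)=0$.) If one of these conditions fails for an admissible $m$, there are uncountably many solutions.
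\end{thm}

For $\alpha=1$, $f_b=0$ and $\phi_b>0$, the number $m=0$ is admissible for every $f_\infty$ that is even in $\xi_1$. So the assumption $\alpha<1$ cannot be removed from Theorem \ref{T1}(i). In subsection \ref{S53} we show that $f_b=0$ cannot be removed either. We also give data for which the solution is unique and not monotone, although the compatibility condition that is necessary in \cite{ST} fails.

\section{The Structure of Solutions}\label{S3}

We use the energy $E=\xi_1^2/2-\phi(x)$ as a variable. A \emph{profile} is a pair $G=(G^+,G^-)$ of nonnegative measurable functions of $(E,\xi')\in\R^3$. For $s\in\R$ we define
\begin{gather*}
g_s[G](\xi):=G^\pm(\xi_1^2/2-s,\xi')\quad\text{for }\pm\xi_1>0,\\
R[G](s):=\int_{\R^3}g_s[G]\,d\xi=\int_{\{E>-s\}}\frac{G^++G^-}{\sqrt{2(E+s)}}\,dE\,d\xi'.
\end{gather*}
Both depend only on the values of $G$ on $\{E>-s\}$. If $G=0$ on $\{E<-a\}$ and $R[G](a)<\infty$, then
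\begin{equation}\label{smooth}
R[G](s)=\int_{\R^3}g_a[G]\frac{|\xi_1|}{\sqrt{\xi_1^2+2(s-a)}}\,d\xi\quad(s\ge a).
\end{equation}
In this case $R[G]$ is continuous and nonincreasing on $[a,\infty)$, and smooth on $(a,\infty)$.

From the data we form
\[
F_\infty^\pm:=f_\infty(\pm\sqrt{2E},\xi')\chi(E),\qquad F_b:=f_b(\sqrt{2(E+\phi_b)},\xi')\chi(E+\phi_b).
\]
For $\alpha<1$, let $G_m^\pm:=F^\pm_\infty$ on $\{E>-m\}$ and $G_m^\pm:=F_b/(1-\alpha)$ on $\{E<-m\}$. Then $R[F_\infty]=\rho_i$, and on $[m,\infty)$ we have $R[F_\infty\chi(E+m)]=\rho_m^p$ and $R[G_m]=\rho^p_m+\rho^b_m$. Condition (A1) says that
\begin{equation}\label{A1}
F_\infty^+=F_b+\alpha F_\infty^-\ \text{ on }\{E>-m\},\qquad F_\infty^+=F_\infty^-\ \text{ on }\{E<-m\}.
\end{equation}

\subsection{A Priori Properties}

In this subsection $(f,\phi)$ is a solution, $\rho:=\int f\,d\xi$ and $m:=\inf\phi$. Since $\phi''$ is bounded and $\phi\to0$, we have $\phi'\to0$. Thus $f$, $\rho$, $\phi$ and $\phi'$ extend continuously to the compact interval $[0,\infty]$. Let $x_m\in[0,\infty]$ be the first point at which $\phi=m$. It is finite if $m<0$. For $x\in[0,\infty]$ define the profile
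\[
F_x^\pm(E,\xi'):=f\big(x,\pm\sqrt{2(E+\phi(x))},\xi'\big)\chi(E+\phi(x)),
\]
so that $f(x)=g_{\phi(x)}[F_x]$.

\begin{lem}\label{L1}
Let $0\le x\le y\le\infty$. Then
\begin{equation}\label{char}
F_x=F_y\ \text{ on }\{E>-\textstyle\min_{[x,y]}\phi\},\qquad F_x^+=F_x^-\ \text{ on }\{E<-m\}.
\end{equation}
Moreover (A1) holds. If $\alpha<1$, then $F_0=G_m$. If $\alpha=1$, then $F_b=0$ on $\{E<-m\}$.
\end{lem}

\begin{proof}
For $\theta\in C_0^1(\R^3)$, the function $\theta(E,\xi')$ is annihilated by $\xi_1\D_x+\phi'\D_{\xi_1}$. We test \eqref{vla} with $\eta(x)\theta(E,\xi')$, where $\eta\in C_0^1(0,\infty)$. It follows that the continuous function
\[
z\mapsto\int\xi_1\theta(E,\xi')f(z,\xi)\,d\xi=\int\theta\,(F_z^+-F_z^-)\,dE\,d\xi'
\]
is constant on $[0,\infty]$. If $\theta$ is supported in $\{E<-m\}$, it vanishes at $z=x_m$. This gives the second identity in \eqref{char}.

If $\theta$ is supported in $\{E>-\min_{[x,y]}\phi\}$, then $\theta(E,\xi')\chi(\pm\xi_1)$ is $C^1$ over $[x,y]$. The same argument shows that each of $\int\theta F_z^\pm\,dE\,d\xi'$ is constant for $z\in[x,y]$. This gives the first identity.

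Finally, \eqref{bc} reads $F_0^+=F_b+\alpha F_0^-$. Combining it with \eqref{char} for $x=0$ and $y=\infty$, and with the second identity at $\infty$, we obtain \eqref{A1} and the last two assertions.
\end{proof}

To each point $x\in[0,\infty]$ we attach its own Sagdeev potential
\[
U_x(s):=V(m)+\int_m^s(R[F_x]-n_e)\,d\tau,\quad s\ge m .
\]
Lemma \ref{L1} gives
\begin{equation}\label{Ux}
U_x\ge W_m,\qquad U_x=U_y\ \text{ on }[m,\textstyle\min_{[x,y]}\phi],\qquad U_\infty=V,
\end{equation}
and $U_0=V_m$ if $\alpha<1$.

\begin{lem}\label{L2}
For every $x\in[0,\infty]$ we have $\frac12\phi'(x)^2=U_x(\phi(x))$.
\end{lem}

\begin{proof}
Since $\rho_m^p(m)=\rho(x_m)<\infty$, the function $\rho_m^p$ is continuous on $[m,\infty)$ by \eqref{smooth}. Let
\[
Q(x):=\int_{\{E<-m\}}\xi_1^2f(x,\xi)\,d\xi .
\]
As $\xi_1$ is bounded on $\{E<-m\}$, the function $Q$ is finite and continuous on $[0,\infty]$. We split $F_x$ at $E=-m$, and use Lemma \ref{L1} and Tonelli's theorem, to get
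\[
U_x(\phi(x))=W_m(\phi(x))+Q(x).
\]
Now test \eqref{vla} with $\eta(x)\xi_1\theta(E,\xi')$, and let $\theta\geq0$ increase to the indicator function of $\{E<-m\}$. This yields $Q'=\phi'\,(\rho-\rho_m^p(\phi))$. Hence
\[
(W_m(\phi)+Q)'=\phi'\,(\rho-n_e(\phi))=\phi'\phi'' .
\]
So the two sides of the assertion differ by a constant, and both vanish at $x=\infty$.
\end{proof}

The next lemma is the running minimum argument.

\begin{lem}\label{L3}
Let $x,y\in[0,\infty]$, in either order, satisfy $\phi(x)<\phi(y)$. Then $R[F_y]$ is finite and continuous on $[\phi(x),\phi(y)]$, and
\[
T[U_y](s_1,s_2)<\infty\quad\text{for }\phi(x)<s_1<s_2<\phi(y).
\]
One may take $s_1=\phi(x)$ if $x<\infty$, and $s_2=\phi(y)$ if $y<\infty$.
\end{lem}

\begin{proof}
Let $Z$ be the set of points $z$ between $x$ and $y$ such that $\phi\ge\phi(z)$ between $z$ and $y$. It is compact. By \eqref{char}, \eqref{Ux} and Lemma \ref{L2},
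\begin{equation}\label{run}
f(z)=g_{\phi(z)}[F_y],\qquad\tfrac12\phi'(z)^2=U_y(\phi(z))\qquad(z\in Z).
\end{equation}
For $s\in[\phi(x),\phi(y)]$, let $z(s)$ be the point between $x$ and $y$ that is closest to $y$ among those with $\phi=s$. Then $z(s)\in Z$, so $R[F_y](s)=\rho(z(s))<\infty$. If $s_n\to s$, every subsequence of $z(s_n)$ has a limit point $z\in Z$, and $\phi(z)=s$. Therefore $R[F_y](s_n)\to R[F_y](s)$.

On $(\phi(x),\phi(y))$ the function $z(\cdot)$ is finite and monotone, hence differentiable almost everywhere. At a point of differentiability, $\phi(z(s))=s$ gives $\phi'(z(s))z'(s)=1$. By \eqref{run} we then have $U_y(s)>0$ and $|z'(s)|=(2U_y(s))^{-1/2}$. Lebesgue's inequality for monotone functions yields
\[
T[U_y](s_1,s_2)\le|z(s_1)-z(s_2)|.
\]
Since $z(s)$ lies between $x$ and $y$, the statements on the endpoints follow.
\end{proof}

We call $(y,z)$, with $0\le y<z\le\infty$, a \emph{hump at level $a$} if $\phi(y)=\phi(z)=a$ and $\phi>a$ in $(y,z)$.

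\begin{lem}\label{L4}
If $(y,z)$ is a hump at level $a$, then $U_y$ is negative somewhere in $(a,\infty)$.
\end{lem}

\begin{proof}
Let $\phi$ attain its maximum $M$ over $[y,z]$ at $x_*\in(y,z)$. Then $U_{x_*}(M)=0$ by Lemma \ref{L2}. We have $F_{x_*}=F_y$ on $\{E>-a\}$, and $F_y=0$ on $\{E<-a\}$. So $U_{x_*}-U_y$ is nonnegative and nondecreasing on $[a,M]$.

Suppose that $U_y\ge0$ on $(a,\infty)$. Then $U_y(M)=0$, and $U_{x_*}=U_y$ on $[a,M]$. By \eqref{smooth}, $U_y$ is $C^2$ on $(a,\infty)$, and its interior minimum $M$ is a degenerate zero. Thus $T[U_{x_*}](a,M)=\infty$. This contradicts Lemma \ref{L3} for the finite points $y$ and $x_*$.
\end{proof}

\subsection{Construction of Pieces}

\begin{lem}\label{L5}
Let $G$ be a profile with $G^+=G^-$ on $\{E<-a\}$, and let $R[G]$ be finite and continuous on $[a,b]$. Let $U'=R[G]-n_e$ on $[a,b]$, and suppose that $T[U](s_1,s_2)<\infty$ for $a<s_1<s_2<b$. Let $\phi:I\to(a,b)$ be the inverse of a primitive of $\pm(2U)^{-1/2}$, and put $f(x):=g_{\phi(x)}[G]$.

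Then $(f,\phi)$ solves \eqref{vla}--\eqref{poi} on the interval $I$, and $\phi'=\pm\sqrt{2U(\phi)}$. Moreover $(f,\phi,\phi',\phi'')$ is continuous with values in $L^1\times\R^3$ up to the ends of $I$, finite or not.
\end{lem}

\begin{proof}
The difference quotients of the primitive are averages of $\pm(2U)^{-1/2}$, which is continuous with values in $[-\infty,\infty]$. Hence $\phi$ is $C^1$ and $\phi'=\pm\sqrt{2U(\phi)}$, also at the zeros of $U$. The derivative of $\pm\sqrt{2U(\phi)+\ve}$ is
\[
U'(\phi)\sqrt{2U(\phi)/(2U(\phi)+\ve)} .
\]
Since $U'=0$ at the interior zeros of $U\ge0$, this converges boundedly to $U'(\phi)$ as $\ve\to0$. Thus $\phi''=U'(\phi)$, which is \eqref{poi}.

Let $s\to s_0$ in $[a,b]$. Then $g_s[G]\to g_{s_0}[G]$ in $L^1_{loc}(\{\xi_1\ne0\})$, by the continuity of translations in $E$. The integrals of these nonnegative functions converge by assumption. By Scheff\'e's lemma, the convergence holds in $L^1(\R^3)$.

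For $\psi\in C_0^1(I\times\R^3)$, set $\psi^\pm:=\psi(x,\pm\sqrt{2(E+\phi(x))},\xi')$. Changing variables, we find
\[
\iint f\,(\xi_1\D_x\psi+\phi'\D_{\xi_1}\psi)\,d\xi\,dx=\int\!\!\int_{\{x\in I\,;\,E+\phi(x)>0\}}\D_x(G^+\psi^+-G^-\psi^-)\,dx\,dE\,d\xi'.
\]
The inner integral is taken over an interval. Near the ends of $I$ we have $\psi=0$. At an endpoint inside $I$ we have $E=-\phi(x)<-a$, so that $G^+=G^-$ and $\psi^+=\psi^-$. Hence the inner integral vanishes.
\end{proof}

We call this solution the increasing or decreasing \emph{arc} of $(G,U)$ over $[a,b]$. Its length is $T[U](a,b)$. By Green's formula, solutions on adjacent intervals join to a solution whenever $f$, $\phi$ and $\phi'$ agree at the common point; $\phi''$ then agrees by \eqref{poi}. In particular, a constant piece of any length may be inserted at a point where $\phi'=\phi''=0$.

Trapped ions are produced by the Abel inversion of \cite{BGK}. Let $\sigma$ be nondecreasing and locally absolutely continuous on $[a,\infty)$, with $\sigma(a)=0$. Fix a bounded, compactly supported probability density $\omega$ on $\R^2$, and put
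\[
G_\sigma^\pm(E,\xi'):=\frac{\omega(\xi')}{\sqrt2\,\pi}\int_a^{-E}\frac{\sigma'(\tau)}{\sqrt{-E-\tau}}\,d\tau\quad\text{for }E<-a,
\]
and $G_\sigma^\pm:=0$ otherwise. By Tonelli's theorem and $\int_\tau^s\{(s-t)(t-\tau)\}^{-1/2}dt=\pi$, we have
\begin{equation}\label{Abel}
R[G_\sigma](s)=\sigma(s)\quad\text{for all }s\ge a .
\end{equation}
This gives a converse of Lemma \ref{L4}.

\begin{lem}\label{L6}
Let $G=0$ on $\{E<-a\}$, $R[G](a)<\infty$, and $U'=R[G]-n_e$ on $[a,\infty)$. Assume that either $U(a)>0$, or $U(a)=0\le U'(a)$. If $U(s_0)<0$ for some $s_0>a$, then there are uncountably many solutions of \eqref{vla}--\eqref{poi} on compact intervals $[0,l]$ such that $\phi>a$ in $(0,l)$,
\[
(f,\phi)(0)=(f,\phi)(l)=(g_a[G],a),\qquad\phi'(0)=-\phi'(l)=\sqrt{2U(a)}.
\]
\end{lem}

\begin{proof}
For $\ve,\lambda>0$, let
\[
\sigma(s):=\min\{R[G](a)-R[G](s),\ve\}+\lambda\sqrt{s-a},\qquad\tilde U(s):=U(s)+\int_a^s\sigma\,d\tau .
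\]
By \eqref{smooth}, we may apply \eqref{Abel} to $\sigma$, so $\tilde U'=R[G+G_\sigma]-n_e$. Fix $\ve$ so small that $\tilde U(s_0)<0$ for all small $\lambda$. Near $a$ we have
\[
\tilde U'(s)=U'(a)+n_e(a)-n_e(s)+\lambda\sqrt{s-a},
\]
and therefore $\tilde U(s)\ge c(s-a)^{3/2}$ there, for some $c>0$. Let $b\in(a,s_0)$ be the first zero of $\tilde U$ to the right of $a$.

We can write $\tilde U(s)=\frac23(s-a)^{3/2}(\lambda-h(s))$, where $h\in C^1(a,\infty)$ does not depend on $\lambda$. By Sard's theorem, the zero $b$ is nondegenerate for almost every small $\lambda$, and then $T[\tilde U](a,b)<\infty$. We join the increasing and the decreasing arc of $(G+G_\sigma,\tilde U)$ over $[a,b]$ at the level $b$. Different values of $\lambda$ give different solutions, since $\phi''=\tilde U'(\phi)$.
\end{proof}

\section{The Non-Emitting and Attractive Boundary}\label{S4}

In this section $f_b=0$, $\alpha<1$ and $\phi_b>0$, so that $V_m=W_m$. By \eqref{smooth}, $V$ belongs to $C^1([0,\infty))\cap C^2(0,\infty)$. Monotone convergence gives
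\begin{equation}\label{V2}
V(0)=V'(0)=0,\qquad\lim_{s\downarrow0}V''(s)=1-K\in[-\infty,1].
\end{equation}
Consequently, if $V\ge0$ in a right neighborhood of $0$, then $K\le1$, $V\in C^2([0,\infty))$ and $T[V](0,\phi_b)=\infty$.

\subsection{Necessity of the Kinetic Bohm Criterion}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $(f,\phi)$ be a solution, and suppose that $m<0$. Then $x_m$ is finite, and Lemma \ref{L3} with $(x,y)=(x_m,0)$ gives $T[W_m](m,\phi_b)<\infty$. In particular, $W_m\ge0$ on $[m,\phi_b]$. On the other hand, $\rho^p_m\le\rho_i$ implies $W_m(0)\le V(0)=0$. Thus $0$ is an interior minimum and a degenerate zero of $W_m\in C^2(m,\infty)$. This makes $T[W_m](m,\phi_b)$ infinite, a contradiction.

Hence $m=0$. Now (A1) is \eqref{comp}, and $F_0=F_\infty$, $U_0=W_0=V$. Lemma \ref{L3} with $(x,y)=(\infty,0)$ gives
\begin{equation}\label{time}
T[V](s,\phi_b)<\infty\quad\text{for }0<s<\phi_b .
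\end{equation}
So $V\ge0$ on $[0,\phi_b]$, and \eqref{V2} yields $K\le1$ and $T[V](0,\phi_b)=\infty$. By Lemma \ref{L3}, $\phi$ cannot vanish at a finite point.
\end{proof}

\subsection{Solvability and Uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}(ii) and (iii)]
Since $V\in C^2(0,\infty)$, the condition \eqref{time} holds if and only if $V>0$ on $(0,\phi_b)$ and $\phi_b$ is not a degenerate zero. This is the condition in (ii), which is therefore necessary. Conversely, if it holds, then the decreasing arc of $(F_\infty,V)$ over $[0,\phi_b]$, started at $x=0$, has infinite length and is given by \eqref{mono}. It satisfies \eqref{bc} by \eqref{comp}, and so it is a solution.

Let $(f,\phi)$ be any solution. By Lemma \ref{L2} and \eqref{Ux}, we have $\frac12(\phi')^2\ge V(\phi)$. So $\phi$ has no critical point with $0<\phi<\phi_b$. Let $x_0$ be the last point at which $\phi=\phi_b$. As $\phi>0$, it follows that $\phi\ge\phi_b$ on $[0,x_0]$ and that $\phi'<0$ on $(x_0,\infty)$. Hence \eqref{run} holds with $y=0$ at every $z\ge x_0$. This means that $(f,\phi)(x_0+\cdot)=(\bar f,\bar\phi)$, which proves (ii).

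Suppose that $x_0>0$. Then $\phi_b<\phi_*$, because otherwise $\phi'(0)=0$ and $\phi''(0)=V'(\phi_*)<0$, so that $\phi<\phi_b$ just to the right of $0$. Thus $\phi'(0)^2=2V(\phi_b)>0$, and there is a hump $(0,z)$ at level $\phi_b$. By Lemma \ref{L4}, $V$ is negative somewhere in $(\phi_b,\infty)$.

Conversely, let $\phi_b<\phi_*$, and let $V$ be negative somewhere in $(0,\infty)$, necessarily beyond $\phi_b$. We apply Lemma \ref{L6} with $(G,U,a)=(F_\infty,V,\phi_b)$. Each of the resulting pieces, followed by a translate of $(\bar f,\bar\phi)$, is a solution of \eqref{VP}. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The necessity of \eqref{Bohm} and \eqref{comp} is Theorem \ref{T1}(i). Assume these conditions. For $s>0$ the function $t\mapsto(1+2st)^{-1/2}$ is strictly convex, and $\xi_1^{-2}$ is not constant with respect to $f_\infty\,d\xi$. Jensen's inequality gives
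\[
\rho_i(s)=\int_{\R^3}\frac{f_\infty\,d\xi}{\sqrt{1+2s\xi_1^{-2}}}>\frac1{\sqrt{1+2sK}}\ge\frac1{\sqrt{1+2s}} .
\]
By \eqref{ne}, $V>0$ on $(0,\infty)$. So $\phi_*=\infty$, and Theorem \ref{T1} gives existence and uniqueness. The Boltzmann relation satisfies \eqref{ne} because $e^{-s}\le(1+2s)^{-1/2}$.

If \eqref{ne} fails at $s_0$, choose $f_\infty$ with \eqref{comp} and with support in $\{1<|\xi_1|<1+\ve\}$. Then $K<1$, so $\phi_*>0$ by \eqref{V2}. For small $\ve$ we have $V(s_0)<0$, so $\phi_*<s_0$. The last assertion now follows from Theorem \ref{T1}.
\end{proof}

\subsection{The Delta Mass Limit}

\begin{proof}[Proof of Theorem \ref{T3}]
We write $u=u_\infty$ and $v=-\xi_1$. By \eqref{comp}, $f_\infty$ vanishes for $v<0$. Positive constants $c$ and $C$ depend only on $u$ and $\phi_b$. Set
\[
w(v):=\frac{(v-u)^2}{1+|v-u|},\qquad d:=\int(v-u)f_\infty\,d\xi,\qquad q:=\int w(v)f_\infty\,d\xi,
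\]
so that $D:=D(f_\infty)=|d|+q$. For $0<s\le\phi_b$, let
\[
\gamma_s(v):=\frac v{\sqrt{v^2+2s}},\qquad r_s(v):=\gamma_s(u)+\gamma_s'(u)(v-u)-\gamma_s(v).
\]
From \eqref{mono} we obtain $\rho=\rho_i(\phi)$ and $j=\int\xi_1f_\infty\,d\xi$. Hence
\begin{equation}\label{exp}
j-\rho_Eu_E=-d,\qquad\rho_i(s)-\gamma_s(u)=\gamma_s'(u)\,d-\int r_s(v)f_\infty\,d\xi .
\end{equation}
We have $0<\gamma_s'(u)\le2s$ and $0<-\gamma_s''(v)\le6sv^{-4}=(sv^{-2})''$. Comparison of the Taylor remainders at $u$ gives
\begin{equation}\label{rem}
0\le r_s(v)\le s\{v^{-2}-u^{-2}+2u^{-3}(v-u)\}=s\,\frac{(v-u)^2(2v+u)}{u^3v^2}.
\end{equation}

\emph{Upper bound.} Let $k=1$ if $u>1$, and $k=2$ if $u=1$. We claim that
\begin{equation}\label{claim}
|\rho_i(s)-\gamma_s(u)|\le CDs^{k-1},\qquad V_E'(s)\ge cs^k\qquad(0<s\le\phi_b).
\end{equation}
For $v\ge u/2$, \eqref{rem} gives $r_s\le Cw$. For $0<v<u/2$ we have $r_s\le\gamma_s(u)\le1\le Cw$. With \eqref{exp}, this proves the first inequality for $k=1$. If $u=1$, then \eqref{rem} and \eqref{Bohm} give
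\[
\int r_sf_\infty\,d\xi\le s(K-1+2d)\le2sd,
\]
which proves it for $k=2$. The second inequality holds because $V_E'(s)=\gamma_s(u)-e^{-s}$ is positive for $s>0$ and equals $(1-u^{-2})s+\frac12(3u^{-4}-1)s^2+O(s^3)$ near $0$.

Integrating the first inequality in \eqref{claim}, we get $|V(s)-V_E(s)|\le CDs^k$. The function $\phi-\phi_E$ vanishes at $0$ and at $\infty$, so $|\phi-\phi_E|$ attains its maximum at an interior point. There $\phi'=\phi_E'$, that is, $V(\phi)=V_E(\phi_E)$. At this point,
\[
c\,\phi^k|\phi-\phi_E|\le c\,|\phi^{k+1}-\phi_E^{k+1}|\le|V_E(\phi)-V_E(\phi_E)|=|V_E(\phi)-V(\phi)|\le CD\phi^k .
\]
Since $\phi>0$, we conclude that $\|\phi-\phi_E\|_{L^\infty}\le CD$. Furthermore,
\[
|\rho-\rho_E|\le|\rho_i(\phi)-\gamma_\phi(u)|+|\gamma_\phi(u)-\gamma_{\phi_E}(u)|\le CD,
\]
and the error in the flux is $|d|\le D$.

\emph{Lower bound.} By strict concavity, $r_{\phi_b}/w$ is positive and continuous on $[0,\infty)\setminus\{u\}$. It has the positive limits $-\gamma_{\phi_b}''(u)/2$ at $u$ and $\gamma_{\phi_b}'(u)$ at $\infty$. Hence $r_{\phi_b}\ge cw$. Taking $s=\phi_b$ in \eqref{exp}, we obtain
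\[
cq\le|\rho(0)-\rho_E(0)|+2\phi_b|d| .
\]
Together with $|d|=\|j-\rho_Eu_E\|_{L^\infty}$, this completes the proof.
\end{proof}

\section{General Boundaries}\label{S5}

\subsection{Solvability}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $(f,\phi)$ be a solution with $\inf\phi=m$. Lemma \ref{L1} gives (A1), and also (A3) when $\alpha=1$. We apply Lemma \ref{L3} with $(x,y)=(x_m,\infty)$ if $m<0$, and with $(x,y)=(x_m,0)$ if $m<\phi_b$ and $\alpha<1$. As $\rho_m^p$ is continuous on $[m,\infty)$, this gives the continuity and integrability statements in (A2) and (A3). If $m<\phi_b$, then $x_m>0$, and so $V(m)=\frac12\phi'(x_m)^2=0$ by Lemma \ref{L2}. Thus $m$ is admissible.

Conversely, let $m$ be admissible. Since $\rho^p_m(m)=\rho_i(m)<\infty$, the function $\rho_m^p$ is continuous on $[m,\infty)$. Assume first that (U0) holds. We join the following pieces.
\begin{enumerate}[(a)]
\item If $m<\phi_b$, start at $x=0$ with the decreasing arc of $(G_m,V_m)$ over $[m,\phi_b]$. It ends at $x_m:=T[V_m](m,\phi_b)$, which is finite if $m<0$. If $m=\phi_b$, put $x_m:=0$.
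\item If $m<0$, continue from $x_m$ with the increasing arc of $(F_\infty,V)$ over $[m,0]$.
\item If these pieces end at a finite point, continue with the constant $(f_\infty,0)$.
\end{enumerate}
Lemma \ref{L5} applies to these arcs by (A1)--(A3). At a junction $x_m>0$, both sides have $f=g_m[F_\infty]$ and $\phi'=0$, because $V(m)=0$. At the beginning of (c), both sides have $f=f_\infty$ and $\phi'=0$. The condition \eqref{bc} follows from \eqref{A1} and the definition of $G_m$. Hence we have a solution with $\inf\phi=m$, which we call \emph{canonical}.

It remains to treat $\alpha=1$ and $m<\phi_b$. Here $V(m)=0$, and $V\ge0$ on $[m,0]$, so that $\rho_i(m)\ge n_e(m)$; for $m=0$ this is an equality. Using \eqref{Abel} with $a=m$, we replace $G_m$ in (a) by
\[
G:=F_\infty\chi(E+m)+G_\sigma,\qquad\sigma(s):=\rho^p_m(m)-\rho^p_m(s)+\lambda\sqrt{s-m}.
\]
We replace $V_m$ by the function $U$ with $U(m)=0$ and $U'=R[G]-n_e$. For all large $\lambda$,
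\[
U'(s)=\rho_i(m)-n_e(s)+\lambda\sqrt{s-m}\ge\sqrt{s-m}\quad\text{on }[m,\phi_b],
\]
so $T[U](m,\phi_b)<\infty$. On $\{E<-m\}$ the condition \eqref{bc} holds because $F_b=0$ and $G^+=G^-$ there. We obtain a different solution for each large $\lambda$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{T5}]
Different admissible numbers give different solutions. Let $m$ be admissible. If (U0) fails, we have just found uncountably many solutions. Assume (U0), and consider the canonical solution.

If (U1) fails, then $\phi'=\phi''=0$ at a finite point of one of the two arcs, and we insert there a constant piece of arbitrary length. If (U2), (U3) or (U4) fails, we insert the pieces given by Lemma \ref{L6}, respectively with
\begin{itemize}
\item $(G,U,a)=(G_m,V_m,\phi_b)$, at $x=0$;
\item $(G,U,a)=(F_\infty\chi(E+m),W_m,m)$, at $x=x_m$, where $W_m(m)=0$ and $W_m'(m)=V'(m)\ge0$;
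\item $(G,U,a)=(F_\infty,V,0)$, at the beginning of the constant part (c).
\end{itemize}
In each case there are uncountably many solutions.

Now let $m$ be the only admissible number, and assume (U0)--(U4). Let $(f,\phi)$ be a solution, so that $\inf\phi=m$. Define
\[
\underline\phi(x):=\min_{[0,x]}\phi\ \ \text{for }x\le x_m,\qquad\underline\phi(x):=\min_{[x,\infty]}\phi\ \ \text{for }x\ge x_m .
\]
This continuous function equals $\phi$ at $0$, $x_m$ and $\infty$, and it is locally constant on $\{\phi>\underline\phi\}$. On $\{\phi=\underline\phi\}$ the identities \eqref{run} hold, with base point $0$ to the left of $x_m$ and base point $\infty$ to the right. Each component $(y,z)$ of $\{\phi>\underline\phi\}$ is a hump at some level $a$. We show that there is none.

\emph{Case 1: $y<x_m$.} Then $m<a\le\phi_b$. If $\phi'(y)=0$, then $V_m(a)=0$ and $V_m'(a)=\phi''(y)\ge0$. As $V_m\ge0$ on $[m,a]$, the zero $a$ is degenerate, contrary to (U1). So $\phi'(y)\ne0$. If $y$ were positive, it would be a local minimum of $\phi$; hence $y=0$, $a=\phi_b$ and $V_m(\phi_b)>0$. Now Lemma \ref{L4} contradicts (U2).

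\emph{Case 2: $y\ge x_m$ and $a<0$.} Then $z$ is finite and is a local minimum of $\phi$, so $V(a)=0$. If $a>m$, this is an interior zero of $V\geq0$, hence degenerate, contrary to (U1). If $a=m$, then $U_y=W_m$, and Lemma \ref{L4} contradicts (U3).

\emph{Case 3: $y\ge x_m$ and $a=0$.} Then $F_y=F_\infty$ and $U_y=V$. As $x_m$ and $y$ are finite, Lemma \ref{L3} shows that $T[V_m](m,\phi_b)$ and $T[V](m,0)$ are finite. So Lemma \ref{L4} contradicts (U4).

Hence $\phi=\underline\phi$. By \eqref{run},
\[
\phi'=-\sqrt{2V_m(\phi)}\ \text{ on }[0,x_m),\qquad\phi'=\sqrt{2V(\phi)}\ \text{ on }[x_m,\infty).
\]
By (U1), we have $V_m>0$ on $(m,\phi_b)$ and $V>0$ on $(m,0)$. Also by (U1), $\phi$ cannot stay for an interval at the level $\phi_b>m$ to the left of $x_m$, or at the level $m<0$. Separation of variables shows that $\phi$ is the canonical potential, and \eqref{run} then determines $f$.
\end{proof}

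\subsection{Two Examples with Emission}\label{S53}

Let $n_e(\phi)=e^{-\phi}$, $\alpha=0$ and $\phi_b>0$, and let $f_\infty$ vanish for $\xi_1>0$.

\emph{Violation of the Bohm criterion.} Let $1<K<\infty$ and $f_b=\lambda\chi(2\phi_b-\xi_1^2)\omega(\xi')$. Then (A1) holds for $m=0$, and $\rho_0^b(s)=2\lambda\sqrt{2s}$ on $[0,\phi_b]$. Since $\rho_i(s)\ge1-Ks$, we have $V_0'(s)\ge\sqrt s$ on $[0,\phi_b]$ for large $\lambda$. So $m=0$ is admissible, and \eqref{VP} is solvable although \eqref{Bohm} fails.

\emph{A unique solution that is not monotone.} Let $f_\infty$ be supported in $\{1<v<1.1\}$, where $v=-\xi_1$. Then $V''(0)>0$, and $V>0$ on $(0,\infty)$ by the proof of Theorem \ref{T2}. Moreover,
\begin{gather*}
V(-\tfrac12)=\int(v\sqrt{v^2-1}-v^2)f_\infty\,d\xi+e^{1/2}-1<-0.7+0.65<0,\\
V'''\ge3(1.1)^{-4}-e^{1/2}>0\quad\text{on }(-\tfrac12,0].
\end{gather*}
Let $m\in(-\frac12,0)$ be the largest negative zero of $V$. Then $V>0$ on $(m,0)$. Since $0$ is a double zero and $V'''>0$, Rolle's theorem gives $V'(m)>0$.

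Take any bounded $f_b\neq0$ with compact support in $\{2\phi_b<\xi_1^2<2(\phi_b-m)\}$. Then (A1) holds for $m$, the function $\rho_m^b$ is continuous, and $W_m=V$ on $[m,\infty)$. Also $\int_m^0\rho_m^b\,d\tau>0$, so $V_m>0$ on $(m,\infty)$. Hence $m$ is admissible. It is the only admissible number, because (A1) fails for $0$ and (A2) fails for every other negative number. The conditions (U0)--(U4) hold, the last one because $T[V](m,0)=\infty$. Therefore \eqref{VP} has exactly one solution. Its potential decreases from $\phi_b>0$ to $m<0$ and then increases to $0$.

\end{document}
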